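\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ao}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
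\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\tw}{^{\mathrm{tw}}}
\newcommand{\fix}{^{\mathrm{fix}}}
\newcommand{\mov}{^{\mathrm{mov}}}
\newcommand{\Mrig}{M^{1/r}_{\mathrm{rig}}}
\newcommand{\barM}{\overline M}
\newcommand{\Ob}{\mathcal Ob}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Sym}{Sym}

\title{Stable quasimaps with fields of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=(q=0)$ be a smooth divisor in $Y=\PP^n$, or in any smooth projective variety $Y$. For every $r\ge1$, in every genus and degree, we compute the cosection localized virtual cycle attached to the superpotential $p^rq$. It is an explicit finite sum of virtual cycles of maps to $X$ and of relative maps to $(Y,X)$, the latter weighted by Witten's $r$-spin class. For $r=1$ one term survives and gives the theorem of H.-L.~Chang and M.-L.~Li. For $r\ge3$ and most hypersurfaces of dimension at least four, the formula for stable maps again has one term, which counts curves transverse to $X$. The general formula extends to homogeneous superpotentials in several fields.
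\end{abstract}

\maketitle

\section{Introduction}

Landau--Ginzburg models give access to Gromov--Witten theory in higher genus. The first algebraic instance is due to H.-L.~Chang and J.~Li \cite{CL}, who recovered the invariants of the quintic from stable maps to $\PP^4$ with a $P$-field. H.-L.~Chang and M.-L.~Li \cite{CLi} proved the corresponding statement for cycles and quasimaps: if $X=(q=0)\subset\PP^n$ is smooth of degree $m$, then
\begin{equation}\label{source}
[\barM^\epsilon_{g,\ell}(\PP^n,d)^p]\virt=(-1)^{md+1-g}[\barM^\epsilon_{g,\ell}(X,d)]\virt .
\end{equation}
Kim--Oh \cite{KO}, Chen--Janda--Webb \cite{CJW} and Picciotto \cite{Pi} treated smooth zero loci in more general targets. Oh--Thomas \cite{OT} and Kiem--Park \cite{KP} proved versions for abstract quasi-smooth derived spaces.

In all of these comparisons the superpotential is linear in the added fields. The hybrid models of \cite{Cl,FJR} have superpotentials of higher degree. Their localized cycles have been expressed through logarithmic compactifications \cite{CJR} and as virtual Lagrangian cycles \cite{KP}. Unlike \eqref{source}, these descriptions do not identify them with virtual cycles of maps without fields.

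In this paper we remove the linearity hypothesis from \eqref{source}. A homogeneous superpotential in one field $p$ has the form $p^rq$, and its critical locus is proper exactly when $(q=0)$ is a smooth divisor. We find the virtual cycle for every $r$.

Here is the setting. We treat two cases together.
\begin{itemize}
\item[(a)] $Y=\PP^n$, $\cY=[\CC^{n+1}/\Gm]$, and $M=\barM^\epsilon_{g,\ell}(\PP^n,d)$ for some $\epsilon>0$.
\item[(b)] $Y=\cY$ is a smooth projective variety, and $M=\barM_{g,\ell}(Y,\beta)$.
\end{itemize}
Let $q$ be a section of a line bundle $L$ on $\cY$, with zero locus $\cX$. Assume that $X=\cX\cap Y$ is a smooth divisor. A point of $M$ is a map $f:(C,x_1,\dots,x_\ell)\to\cY$, and we put $D=\deg f^*L$. Fix $r\ge1$ and integers $0\le a_i\le\max(0,r-2)$. Let $M^{1/r}$ be the moduli of points of $M$ together with a root
$$S^{\otimes r}\cong\omega_C\bigl(-\textstyle\sum a_ix_i\bigr)\otimes f^*L^{-1},$$
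where the nodes of $C$ are given an orbifold structure. Adding a field $p\in H^0(C,S)$ gives a stack $\cP_r$. The superpotential $p^rq$ defines a cosection, and hence a cycle
$$[\cP_r]\virt\in A_*(M_{(r)}).$$
Here $M_{(r)}=M^{1/r}$ for $r\ge2$, while $M_{(1)}$ is the moduli $M_X\subset M$ of maps into $\cX$.

The answer is a sum over bipartite graphs $\Gamma$. A point of the stack $M_\Gamma$ consists of a relative map $C_Y\to(\cY,\cX)$, with contact order $\mu_e$ for each edge $e$, and of maps $C_v\to\cX$ through the contact points. We write $M_\Gamma^{1/r}$ for its stack of roots and $\xi$ for the gluing map to $M^{1/r}$. Let $\sW$ be Witten's $r$-spin class of $C_Y$, and let $\delta$ be the divisor where the target of the relative map is expanded. Finally let $\sE_e$ and $\sV_v$ be the explicit characteristic classes \eqref{edge}--\eqref{unstable}, which depend on a variable $t$.

\begin{theo}\label{main}
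Let $r\ge1$, and let the genus, the degree and the $a_i$ be arbitrary. The Laurent polynomial
$$\sG(t)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_*\Bigl(\frac{t}{t+\delta}\,\sW\prod_e\sE_e\prod_v\sV_v\cap[M_\Gamma^{1/r}]\virt\Bigr)$$
contains no negative power of $t$, and
$$[\cP_r]\virt=\sG(0)\in A_*(M_{(r)}).$$
\end{theo}

For $r=1$ the class $\sW$ vanishes unless $C_Y$ is empty. The one remaining term is $(-1)^{D+1-g}[M_X]\virt$, so Theorem \ref{main} contains \eqref{source}. For $r\ge3$ the sum often collapses to the term at the opposite extreme.

\begin{theo}\label{oneterm}
In case \textup{(b)}, let $r\ge3$, $D>0$ and $a_1=\dots=a_\ell=0$. Suppose that $L|_X$ is nef, and that
\begin{equation}\label{range}
c_1(T_X)\cdot\beta'<(\dim X-3)(g'-1)
\end{equation}
whenever $2\le g'\le g$ and $\beta'\in H_2(X)$ is effective or zero with $L\cdot\beta'\le2g'-2$. Then
$$[\cP_r]\virt=\frac1{D!}\,\xi_*\Bigl(\sW\cap[\barM^{1/r}_{g,\ell}(Y/X,\beta,(1^D))]\virt\Bigr).$$
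Here the relative maps have $D$ ordered simple contact points $y_j$, and $\sW$ is Witten's class for the $r$-th roots of $\omega_C(-\sum y_j)$.
\end{theo}

Condition \eqref{range} is empty for $g\le1$. It holds in all genera for a hypersurface of degree $m$ in $\PP^n$ with $n\ge5$ and $m(n-2)>2(n+1)$, in particular when $n,m\ge5$. For $\dim X\le3$ and $g\ge2$ we have only the full formula of Theorem \ref{main}. In the Appendix we extend that formula to several fields, without assuming that the superpotential is diagonal. Broad insertions are not treated.

For the proof we degenerate $Y$ to the normal cone of $X$ and apply torus localization on the total space. Degeneration followed by localization is a familiar way to compare absolute, relative, orbifold and local theories \cite{MP,TY,BFGW}, and the factors that do not involve the field are those of Graber--Vakil \cite{GV}. The point to be settled here is the behaviour of the cosection. We show that, after $t$ is inverted, the field can be integrated out over each fixed locus, so that no degeneration formula for cosection localized cycles is needed. Dimension counts like the one behind Theorem \ref{oneterm} appear in \cite{TZ,CJR2}.

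\medskip
\noindent{\bf Notation.} We work over $\CC$, and Chow groups have rational coefficients. Deligne--Mumford (DM) stacks with the same coarse space have the same Chow groups, and we identify these groups by pushforward. We put $\cA=[\Ao/\Gm]$, so that a map to $\cA$ is a line bundle with a section.

\section{Deformation theory of quasimaps and relative maps}

\subsection{Maps to $\cA$}
Moduli of maps carry their usual derived structure, and fiber products are derived. We use this only to obtain compatible obstruction theories from the tangent complexes $\TT$. A morphism is quasi-smooth if its tangent complex is perfect of amplitude $\le1$. The obstruction sheaf is $\Ob=h^1(\TT)$.

Let $\fM(\cZ)$ be the stack of $\ell$-pointed prestable maps of genus $g$ to $\cZ$. Let $\fM\tw(\cZ)$ be its analogue for balanced twisted curves whose markings are untwisted and whose nodes all have order divisible by $r$. We do not require these maps to be representable.

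\begin{lemm}\label{qs}
Let $\cZ\to\cZ'$ be quasi-smooth, and suppose that $f:C\to\cZ$ sends all but finitely many points to its smooth locus. Then the induced morphism between stacks of prestable maps, twisted or not, is quasi-smooth at $f$.
\end{lemm}

\begin{proof}
We argue as in \cite[Sect.~4.2]{CLi}. The relative tangent complex is $R\Gamma(C,f^*\TT_{\cZ/\cZ'})$. Its second cohomology is $H^1(C,\cH^1(f^*\TT_{\cZ/\cZ'}))$, which vanishes because the sheaf has finite support.
\end{proof}

The morphism $(L,q):\cY\to\cA$ is smooth on $Y$, and a quasimap has finitely many base points. Hence $M\to\fM(\cA)$ is quasi-smooth. Let $M\tw$ be obtained from $M$ by giving every node the order $r$. This amounts to extracting $r$-th roots of the smoothing parameters \cite{Ol}, and it does not change the coarse space.

\begin{defi}
A \emph{transverse family} is a separated DM stack $B$ of finite type with a quasi-smooth morphism $B\to\fM\tw(\cA)$. We write $\pi:C\to B$ for its curve and $(\cL,q)$ for its line bundle with section.
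\end{defi}

Thus $M\tw$ is a transverse family.

\subsection{Relative maps}\label{rel}
Put $P=\PP(L|_\cX\oplus\cO_\cX)$. Following J.~Li \cite{Li}, let $\cY[j]$ be $\cY$ with a chain of $j$ copies of $P$ attached along $\cX$. The stack of such expansions has a boundary divisor $\{j>0\}$, whose class we call $\delta$.

We use the formulation of Abramovich--Fantechi \cite{AF}. Fix an integer $N$, and extract $N$-th roots along the double loci and along the last copy of $\cX$. A map from a twisted curve is \emph{transversal} if two conditions hold. The preimage of each double locus consists of nodes, at which the equations of the two branches pull back to the two branch coordinates. The last divisor pulls back to the reduced sum of the relative markings. Transversality is an open condition, so the obstruction theory is that of ordinary maps. A point of contact order $\mu$ has a stabilizer of order $N/\mu$. In case (b) the resulting virtual cycle pushes forward to J.~Li's \cite{AMW}.

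\subsection{Cosection and torus localization}\label{tools}
Let $Z$ be a quasi-smooth DM stack with a cosection $\sigma:\Ob_Z\to\cO_Z$, and let $\Deg(\sigma)$ be the locus where $\sigma$ vanishes. We use the following results. The first three also hold equivariantly when $\sigma$ is invariant, by the usual mixing construction.
\begin{itemize}
\item[(L1)] \cite{KL} There is a localized cycle $[Z]\virt\in A_*(\Deg(\sigma))$. It commutes with Gysin restriction to the fibers of a family over a smooth curve.
\item[(L2)] \cite[Lem.~2.3, Thm.~2.6]{CKL} Let $u:Z'\to Z$ be quasi-smooth, and give $Z'$ the induced cosection. Then the degeneracy locus of $Z'$ is $u^{-1}\Deg(\sigma)$, and $[Z']\virt=u^![Z]\virt$.
\item[(L3)] \cite[Def.~2.8, Thm.~2.9]{CKL} Let $\varpi:Z\to B$ be quasi-smooth, with $B$ quasi-smooth, and let $\sigma'$ be the restriction of $\sigma$ to $\Ob_{Z/B}$. There is a localized pullback $\varpi^!_\sigma:A_*(B')\to A_*(\Deg(\sigma')\times_BB')$ for each $B'\to B$. The class $\varpi^!_\sigma[B]\virt$ is the image of $[Z]\virt$ under $\Deg(\sigma)\subset\Deg(\sigma')$.
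\item[(L4)] \cite[Thm.~5.3.5]{Kr}, \cite{AKLPR} Let $T=\Gm$ act on a DM stack $B$ of finite type, with equivariant parameter $t$. Pushforward from the fixed locus $B^T$ is an isomorphism after inverting $t$. If $B$ is quasi-smooth, it sends $[B^T]\virt/e(N\virt)$ to $[B]\virt$.
\end{itemize}
The map $\varpi^!_\sigma$ is the specialization to the normal cone followed by the localized Gysin map, so it commutes with proper pushforward in $B'$. In (L4) one replaces $T$ by a finite cover, so weights may be fractional. No global resolution is needed to define $e(N\virt)$.

\section{Stable quasimaps with fields of degree $r$}

\subsection{The moduli}
Let $B$ be a transverse family. Let $B^{1/r}\to B$ be the stack of line bundles $S$ on the fibers of $C$ with an isomorphism
$$S^{\otimes r}\cong\omega_C\bigl(-\textstyle\sum a_ix_i\bigr)\otimes\cL^{-1}.$$
In our applications $\cL$ is pulled back from the coarse curve. Then $B^{1/r}\to B$ is proper and \'etale. It has degree $r^{2g-1}$ if $r$ divides the degree of the right hand side, and it is empty otherwise \cite{Ch}. We form the direct image cone
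$$\varpi:\cP(B)=C(\pi_*S)\lra B^{1/r}.$$
Its fibers are the spaces $H^0(C,S)$, and its relative tangent complex is $R\pi_*S$. The stacks of the Introduction are $M^{1/r}=(M\tw)^{1/r}$ and $\cP_r=\cP(M\tw)$.

\subsection{Construction of the cosection}
Let $\fP$ be the stack of all $(C,S,q,p)$. It is the direct image cone of $\cL\oplus S$ over the smooth stack of pairs $(C,S)$. The product $p^rq$ is a section of $\omega_C$. Composing with the trace $R\pi_*\omega_C\to\cO[-1]$ and differentiating gives a morphism $\TT_\fP\to\cO[-1]$, hence a cosection of $\Ob_\fP$. This sheaf is a quotient of $R^1\pi_*\cL\oplus R^1\pi_*S$, on which the cosection reads
\begin{equation}\label{cos}
\sigma(\dot q,\dot p)=p^r\dot q+rp^{r-1}q\,\dot p\in H^1(C,\omega_C)=\CC .
\end{equation}
We pull it back along $\cP(B)\to\fP$. For $r=1$ and $B=M$ this is the cosection of \cite{CLi}.

\subsection{Degeneracy locus of the cosection}
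Let $\sigma'$ be the restriction of $\sigma$ to the obstruction sheaf of $\varpi$.

\begin{prop}\label{deg}
As closed subsets of $\cP(B)$,
$$\Deg(\sigma')=\{p^{r-1}q=0\},\qquad \Deg(\sigma)=\Deg(\sigma')\cap\{p=0\}.$$
\end{prop}

\begin{proof}
By Serre duality, the two terms of \eqref{cos} vanish identically exactly when $p^r=0$ and $p^{r-1}q=0$ respectively. The morphism $\cP(B)\to\fP$ is a base change of $B\to\fM\tw(\cA)$. It is therefore quasi-smooth, and surjective on obstruction spaces.
\end{proof}

We write $B_{(r)}$ for $\Deg(\sigma)$. It equals $B^{1/r}$ for $r\ge2$, and $\{q=0\}\subset B$ for $r=1$.

\subsection{The virtual cycle and Witten's class}\label{witten}
By (L1) we obtain $[\cP(B)]\virt\in A_*(B_{(r)})$. In particular $[\cP_r]\virt$ is defined, and its dimension is
$$\operatorname{vdim}M+\frac{2g-2-D-\sum a_i}{r}+1-g .$$

Now take a family of possibly disconnected twisted curves over a base $F$, with a root $S^{\otimes r}\cong\omega(-\sum c_jx_j)$, where $c_j\ge0$. The construction above with $\cL=\cO$ and $q=1$ gives a localized pullback $\varpi_\sigma^!$. For $r\ge2$ its degeneracy locus is the zero section, so it is an operator
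$$\sW\cap-:A_*(F)\lra A_{*+\chi(S)}(F).$$
For stable spin curves this is the construction of Witten's top Chern class by Chang--Li--Li \cite{CLL}, normalized to be $e(R^1\pi_*S)$ in the concave case. For $r=1$ and a nonempty curve the degeneracy locus is empty, and $\sW=0$. For the empty curve $\sW=1$.

\section{Degeneration of the moduli with fields}

\subsection{The family and its obstruction theory}
Let $\cV_\cA$ be the blow-up of $\cA\times\Ao$ along $B\Gm\times0$. Then $\cV=\cY\times_\cA\cV_\cA$ is the degeneration of $\cY$ to the normal cone of $\cX$, with central fiber $\cY\cup P$. The strict transform of $\cX\times\Ao$ meets this fiber in a section $\cX_0\subset P$ disjoint from $\cY$. From now on $(\cL,q)$ is the line bundle with section defined by this strict transform.

The torus $T=\Gm$ acts on $\cV$ through $\Ao$, preserving $(\cL,q)$. We normalize $t$ so that the tangent line of $\Ao$ at $0$ has first Chern class $-t$. Then
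\begin{equation}\label{weight}
c_1(\cL|_{\cX_0})=h:=t+c_1(L).
\end{equation}

The expansions of the central fiber are the $\cY[j]\cup P$, twisted to order $N$ along all double loci. Let $\cT\to\Ao$ be the smooth stack of twisted expansions \cite{AF}.

Let $\fR$ be the stack of the following data:
\begin{itemize}
\item a transversal map from a curve $C\in\fM\tw$ to an expansion of a fiber of $\cV_\cA$, where the nodes not lying over a double locus have order $r$;
\item a contraction $c:C\to\bar C$ of rational trees onto an untwisted prestable pointed curve, through which the composite of $C\to\cV_\cA$ with the projection to $\cA$ factors.
\end{itemize}
Since $Rc_*\cO_C=\cO_{\bar C}$, forgetting $c$ is \'etale. The map from $\bar C$ defines $\fR\to\fM(\cA)$. We define
$$\cM\subset\fR\times_{\fM(\cA)}M$$
to be the open substack of points with finite automorphism group. It is \'etale over the stack of transversal maps to expansions of $\cV$. In case (b) it is the moduli of stable maps to the degeneration constructed in \cite{AF}, with the remaining nodes twisted. Over $\Ao\setminus0$ it equals $M\tw\times\Gm$.

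\begin{prop}\label{family}
For sufficiently divisible $N$, the morphism $\cM\to M\times\Ao$ is proper, and $(C,\cL,q)$ makes $\cM$ a transverse family.
\end{prop}

\begin{proof}
In case (b), J.~Li's moduli is of finite type, so finitely many contact orders $\mu$ occur. Take $N$ divisible by all $r\mu$. Properness is then proved in \cite{Li,AF}.

We reduce case (a) to this one. \'Etale locally on $M$, write $f^*L$ as a quotient of two relatively very ample line bundles. This embeds the universal curve in some $\PP^a\times\PP^b$, and $f^*q$ lifts the embedding to the total space of $\cO(1,-1)$. Let $Y'$ be the projective completion of that total space, and let $X'$ be the zero section. Then $X'$ pulls back to $(f^*L,f^*q)$. Hence, on classical truncations, $\cM\to M\times\Ao$ is locally a base change of the same morphism for $(Y',X')$. Finitely many charts suffice, so one $N$ works for all of them.

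The morphism $\cM\to\fR$ is quasi-smooth because $M\to\fM(\cA)$ is. The universal expansion of $\cV_\cA$ maps to $\cA\times\cT$ by $(\cL,q)$. This morphism is quasi-smooth, and it is smooth away from the double loci. By transversality and Lemma \ref{qs}, $\fR\to\fM\tw(\cA)\times\cT$ is quasi-smooth. Since $\cT$ is smooth, the last assertion follows.
\end{proof}

\subsection{Contraction of roots}
Let $\Mrig$ be the rigidification of $M^{1/r}$ along the scalar automorphisms $\mu_r$ of $S$. It is finite \'etale over $M\tw$, and it has the same Chow groups as $M^{1/r}$.

\begin{lemm}\label{stab}
The natural morphism over $\Ao\setminus0$ extends to a proper equivariant morphism $\cM^{1/r}\to\Mrig\times\Ao$ over $M\times\Ao$.
\end{lemm}

\begin{proof}
On the universal untwisted expansion, the exceptional divisor of $\cV_\cA$ is locally given by a monomial in the branch coordinates and smoothing parameters. All of these become $N$-th powers after twisting. So the pullback of the exceptional divisor is $r\Theta$ for an invariant Cartier divisor $\Theta$. If $\bar L$ denotes the pullback of $L$ to $\bar C$, then $c^*\bar L=\cL\otimes\cO(r\Theta)$. Thus $S_0=S\otimes\cO(-\Theta)$ is an $r$-th root of $\omega_C(-\sum a_ix_i)\otimes c^*\bar L^{-1}$.

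Let $\fS$ be the stack of all such triples $(c:C\to\bar C,\bar L,S_0)$. It is smooth, and the locus where $C$ is smooth is dense in it. The smoothing parameter of a node of $\bar C$ is a product of smoothing parameters of nodes of the coarse curve of $C$. Its divisor on $\fS$ is therefore divisible by $r$. This gives $\bar C$ a canonical twisting of order $r$ over $\fS$.

The rigidified stack of $r$-th roots of $\omega_{\bar C}(-\sum a_ix_i)\otimes\bar L^{-1}$ on this twisted curve is finite \'etale over $\fS$. The root $S_0$ is a section of it over the dense locus where $C$ is smooth. As $\fS$ is normal, the section extends uniquely. Pulling back along the invariant morphism $\cM^{1/r}\to\fS$ gives the required morphism. It is proper by Proposition \ref{family}.
\end{proof}

We denote by $\xi$ both this morphism and its first component. It sends $\cM_{(r)}$ to $M_{(r)}\times\Ao$.

\subsection{The constancy of the virtual cycles}
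The morphism $\cM\to\fM\tw(\cA)$ is invariant under $T$. Hence $T$ acts on $\cP(\cM)$ and preserves the cosection.

\begin{coro}\label{const}
There is a unique polynomial $G(t)\in A_*(M_{(r)})[t]$ with
$$\xi_*[\cP(\cM)]\virt=G(t)\times[\Ao]\in A_*^T(M_{(r)}\times\Ao).$$
It satisfies $G(0)=[\cP_r]\virt$.
\end{coro}

\begin{proof}
The first statement is homotopy invariance. For the second, forget the action and restrict to $\Gm\subset\Ao$. There $\cP(\cM)$ is $\cP_r\times\Gm$, with the product obstruction theory and cosection. Pullback from $M_{(r)}$ to $M_{(r)}\times\Gm$ is injective on Chow groups.
\end{proof}

\section{The virtual cycles of $\cP_r$ and $M_\Gamma$}

\subsection{The graphs and their weights}
A \emph{graph} $\Gamma$ is a connected bipartite graph with $Y$-vertices and $X$-vertices. Each edge $e$ has a degree $\mu_e>0$. Each vertex has a genus, a curve class in $\cY$ and a set of markings. Together with the first Betti number of $\Gamma$, these add up to the data of $M$. An $X$-vertex is \emph{unstable} if it has genus zero, class zero, and at most two edges and markings in total. The letter $v$ always denotes an $X$-vertex.

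Consider the following data:
\begin{itemize}
\item a relative map $C_Y\to\cY[j]$ as in Section \ref{rel}, with one connected component for each $Y$-vertex, and a point $y_e$ of contact order $\mu_e$ for each edge;
\item for each stable $v$, a prestable map $C_v\to\cX$ with an extra marking $z_e$ for each edge at $v$;
\item for each unstable $v$, a point of $\cX$.
\end{itemize}
We require the two ends of each edge to have the same image in $\cX$. Place the $X$-vertices in $\cX_0$. Join the two ends of $e$ by a cover $C_e$ of degree $\mu_e$ of a fiber of $P$, totally ramified at both ends. Let $M_\Gamma$ be the open substack of the fiber product over $\prod_e\cX$ on which the resulting map lies in $\cM$. In case (b),
\begin{equation}\label{product}
M_\Gamma=\barM^\bullet(Y/X,(\mu_e))\times_{\prod_eX}\prod_v\barM_v(X),
\end{equation}
where $\barM_v(X)=X$ for unstable $v$. Its virtual cycle is the Gysin pullback of the product of the usual virtual cycles.

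The nodes inside $C_Y$ and $C_v$ are twisted as in $\cM$. To carry out the gluing of twisted objects one must choose an $N$-th root of the line that smooths the last double locus. One must also choose an $r$-th root of the line that smooths each node where an edge meets $\cX_0$. These choices form a gerbe $F_\Gamma\to M_\Gamma$, of some order $n_\Gamma$. We regard $[M_\Gamma]\virt$ as the cycle $n_\Gamma[F_\Gamma]\virt$ on $F_\Gamma$. Let $M_\Gamma^{1/r}\to F_\Gamma$ be the stack of roots $S$ on the glued curve, and let $[M_\Gamma^{1/r}]\virt$ be the \'etale pullback of $[M_\Gamma]\virt$.

Let $S_Y$ and $S_v$ be the subsheaves of $S$ of sections supported on $C_Y$ and on $C_v$. The section $q$ trivializes $\cL$ on $C_Y$. After forgetting the orbifold structure at the $y_e$ and $z_e$, we therefore have
\begin{align*}
S_Y^{\otimes r}&\cong\omega_{C_Y}\bigl(-\textstyle\sum a_ix_i-\sum a_ey_e\bigr),\\
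S_v^{\otimes r}&\cong\omega_{C_v}\bigl(-\textstyle\sum a_ix_i-\sum b_ez_e\bigr)\otimes\cL^{-1},
\end{align*}
with locally constant $a_e,b_e\in\{0,\dots,r-1\}$. Let $\sW$ be the class of Section \ref{witten} for $S_Y$.

Let $h_e$ be the class \eqref{weight} evaluated at the image of $e$. Define
\begin{equation}\label{edge}
\sE_e=\prod_{\substack{0<j<\mu_e\\ j\equiv a_e+1\ (\mathrm{mod}\ r)}}\Bigl(-\frac{jh_e}{r\mu_e}\Bigr)\Bigg/\prod_{j=1}^{\mu_e}\frac{jh_e}{\mu_e}.
\end{equation}
For stable $v$, the bundles $\cL|_{C_v}$ and $S_v$ have weights $t$ and $-t/r$. Let $\psi_e$ be the cotangent class of the coarse curve at $z_e$, and define
\begin{equation}\label{stable}
\sV_v=\frac{1}{e\bigl(R\pi_*(\cL|_{C_v})\bigr)\,e(R\pi_*S_v)}\prod_{e\ni v}\frac{h_e}{h_e/\mu_e-\psi_e}.
\end{equation}
For unstable $v$, define
\begin{equation}\label{unstable}
\sV_v=\begin{cases}
h_e/\mu_e&\text{for one edge and no marking,}\\
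1&\text{for one edge and one marking,}\\
\dfrac{\mu_e\mu_{e'}}{\mu_e+\mu_{e'}}\Bigl(-\dfrac{h_e}{r}\Bigr)^{\varepsilon_v}&\text{for two edges.}
\end{cases}
\end{equation}
Here $\varepsilon_v=1$ if the stabilizer of the node $C_e\cap C_{e'}$ acts trivially on $S$, and $\varepsilon_v=0$ otherwise. All denominators are expanded in powers of $t^{-1}$. We abbreviate
$$\sC_\Gamma(t)=\frac{t}{t+\delta}\,\sW\prod_e\sE_e\prod_v\sV_v .$$

\subsection{The fixed loci}
The next statement is the standard computation of \cite{GV}. We include the argument to cover case (a) and to fix the constants.

\begin{prop}\label{fixed}
The derived fixed locus of $\cM$ is the finite disjoint union of the stacks $[F_\Gamma/\Aut\Gamma]$, and
$$\frac{[F_\Gamma]\virt}{e(N\virt)}=\frac{1}{-t-\delta}\prod_e\prod_{j=1}^{\mu_e}\frac{\mu_e}{jh_e}\prod_v\sV_v^\circ\cap[M_\Gamma]\virt .$$
Here $\sV_v^\circ$ is $\sV_v$ with the factors $e(R\pi_*S_v)$ and $(-h_e/r)^{\varepsilon_v}$ deleted.
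\end{prop}

\begin{proof}
A fixed point lies over $0\in\Ao$. It consists of a relative map to $\cY[j]$ and a fixed relative map to $P$. The torus acts trivially on $\bar C$ and on its map to $\cY$. So a component over $P$ either lies in $\cX_0$, or covers a fiber and is totally ramified at both ends.

Consider a component of the second kind. By transversality, the complement of its end on $\cX_0$ is the total space of the normal bundle of the twisted double locus, pulled back to the node. The component is thus determined by its node, up to unique isomorphism. This identifies the fixed locus with the union of the $[F_\Gamma/\Aut\Gamma]$.

The tangent complex of $\cM$ is built from three pieces: the tangent complex of $\cT$, that of the stack of twisted curves, and $R\pi_*f^*\TT$, where $\TT$ is the tangent complex of the target. Cut the curve at the ends of the edges. At $y_e$, transversality identifies the smoothing of the node with $\cH^1(f^*\TT)$, and the two cancel. The tangent complex of $P$, logarithmic along the double locus, is an extension of $\TT_\cX$ by $\cL$, and $\TT_\cX$ has weight zero. The Chern roots of $H^0(C_e,\cL)$ are $jh_e/\mu_e$ for $0\le j\le\mu_e$. The one with $j=0$ cancels the rotation of $C_e$. What remains in weight zero is the tangent complex of $M_\Gamma$.

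The moving part consists of the following terms:
\begin{itemize}
\item the smoothing of the last double locus, of class $(-t-\delta)/N$;
\item $R\pi_*(\cL|_{C_v})$ for stable $v$, and the roots $jh_e/\mu_e$ with $j>0$;
\item for each node where an edge meets $\cX_0$, its smoothing minus the fiber of $\cL$ there, the smoothing having class $(h_e/\mu_e-\psi_e)/r$ or $(h_e/\mu_e+h_e/\mu_{e'})/r$;
\item minus an infinitesimal automorphism, of class $h_e/\mu_e$, for each edge whose end on $\cX_0$ is neither a node nor a marking.
\end{itemize}
For the first item, note that the product of the untwisted smoothing lines of all double loci is the tangent line of $\Ao$, and that those inside $\cY[j]$ multiply to $\cO(\delta)$. The denominators $N$ and $r$ in this list multiply to $n_\Gamma$, and the formula follows.
\end{proof}

\subsection{Integrating out the field}
On $M_\Gamma^{1/r}$ we decompose $R\pi_*S=K\fix\oplus K\mov$ into its fixed and moving parts.

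\begin{lemm}\label{weights}
The inclusion $S_Y\subset S$ induces $R\pi_*S_Y\cong K\fix$. All weights of $K\mov$ are negative multiples of $t$, and
$$\frac1{e(K\mov)}=\prod_{v\text{ stable}}\frac1{e(R\pi_*S_v)}\ \prod_{\substack{v\text{ unstable}\\ \text{with two edges}}}\Bigl(-\frac{h_e}{r}\Bigr)^{\varepsilon_v}\ \prod_e\prod_{\substack{0<j<\mu_e\\ j\equiv a_e+1}}\Bigl(-\frac{jh_e}{r\mu_e}\Bigr).$$
Modulo $r$, we have $a_e+b_e+2\equiv\mu_e$ if $e$ ends at a stable vertex, and $a_e\equiv\mu_e$ if it ends at an unmarked smooth point.
\end{lemm}

\begin{proof}
There is an exact sequence
$$0\lra S_Y\oplus\bigoplus_vS_v\lra S\lra\bigoplus_eS|_{C_e}\lra\bigoplus_xS|_x\lra0,$$
where $x$ runs over the nodes joining two edges. The sheaf $S_Y$ has weight zero, and $S_v$ has weight $-t/r$. The residue trivializes $\omega_C$ at $x$, so $S|_x$ has class $-h_e/r$. It has a nonzero section exactly when $\varepsilon_v=1$.

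It remains to compute on an edge. Let $z$ be a coordinate on the coarse curve of $C_e$, with $z=0$ on $\cX_0$ and $z=\infty$ at $y_e$. The invariant section $q$ vanishes to order $\mu_e$ at $z=0$, so the line spanned by $z$ has class $-h_e/\mu_e$. Away from the two ends, the sections of $S$ are spanned by the monomials
$$s_j=z^{j/r}\Bigl(\frac{dz}{zq}\Bigr)^{1/r},\qquad\text{of class }-\frac{jh_e}{r\mu_e},$$
where $j$ runs over one residue class modulo $r$.

In a coarse coordinate $w$ on $C_Y$ at $y_e$, the sheaf $S_Y$ is generated by $w^{(a_e+1)/r}(dw/wq)^{1/r}$. Since the node is balanced, the residue class is $j\equiv a_e+1$. The section $s_j$ is regular at $z=\infty$ if and only if $j\le0$.

If $z=0$ is a node, then $s_j$ is regular there if and only if $j\ge\mu_e$. At a stable vertex the balancing condition gives $j-\mu_e\equiv-(b_e+1)$, which is the first congruence.

If $z=0$ is a smooth point, let $a$ be the twist of the marking there, with $a=0$ if there is none. Then $S$ is generated at $z=0$ by $s_{\mu_e+1+a}$, which gives the second congruence. For $r\ge2$ we have $a\le r-2$. So within its residue class, $s_j$ is again regular if and only if $j\ge\mu_e$.

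Thus $H^0(C_e,S)=0$, and $H^1(C_e,S)$ has as a basis the $s_j$ with $0<j<\mu_e$. The exact sequence now gives the lemma.
\end{proof}

Lemma \ref{weights} is asserted for $r\ge2$, and for $r=1$ when $\Gamma$ has no $Y$-vertex. These are the only cases in which we use it.

\begin{prop}\label{field}
Let $0$ denote the zero section of $\varpi$. For every $\gamma\in A_*(M_\Gamma^{1/r})[t^{\pm1}]$,
$$\varpi^!_\sigma\gamma=0_*\Bigl(\frac{\sW\cap\gamma}{e(K\mov)}\Bigr)$$
in the localized equivariant Chow group of $\Deg(\sigma')\times_{\cM^{1/r}}M_\Gamma^{1/r}$.
\end{prop}

\begin{proof}
If $r=1$ and $C_Y\ne\emptyset$, then $q\ne0$ and the degeneracy locus is empty. So we may assume that Lemma \ref{weights} applies.

Both sides commute with proper pushforward. Every integral closed substack of $M_\Gamma^{1/r}$ is the image of a generically finite morphism from a smooth projective variety $V$. We may therefore work over $V$ with $\gamma=[V]$. By (L3), the left side is then the localized virtual cycle of the cone
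$$C(\pi_*S)=C(K\fix)\times_VC(K\mov).$$

The cosection is the differential of an invariant form $\Sym^r(R\pi_*S)\to\cO_V[-1]$. All moving weights have the same sign, so the weight zero part of $\Sym^r(R\pi_*S)$ is $\Sym^rK\fix$. Hence the cosection is pulled back from $C(K\fix)=C(\pi_*S_Y)$. On that cone it is the cosection of $p^r$, because $q$ trivializes $\cL$ on $C_Y$ and the inclusion $\omega_{C_Y}\subset\omega_C$ respects traces. The localized cycle of $C(K\fix)$ is thus $\sW\cap[V]$.

By (L2), the cycle of the product is the virtual pullback of $\sW\cap[V]$ along $C(K\mov)\to V$. Write $K\mov=[K_0\to K_1]$ with moving vector bundles $K_i$. Then $C(K\mov)$ is the zero locus of a section of $K_1$ on the total space of $K_0$. By (L4) and the self-intersection formula, its virtual pullback is multiplication by $e(K_1)/e(K_0)$, followed by $0_*$.
\end{proof}

\subsection{Proofs of the theorems}

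\begin{proof}[Proof of Theorem \ref{main}]
Consider the inclusion $0:\cM_{(r)}\to\Deg(\sigma')$ inside $\cP(\cM)$. For $r=1$, a point of $\Deg(\sigma')$ has $q=0$, so a fixed point of it lies over a graph with no $Y$-vertex. For every $r$, Lemma \ref{weights} then shows that the field $p$ at a fixed point of $\Deg(\sigma')$ is supported on $C_Y$. Since $q$ is invertible on $C_Y$, the equation $p^{r-1}q=0$ forces $p=0$. So $\cM_{(r)}$ and $\Deg(\sigma')$ have the same fixed points. By (L4), $0_*$ is an isomorphism after inverting $t$.

By (L3),
$$0_*[\cP(\cM)]\virt=\varpi^!_\sigma[\cM^{1/r}]\virt .$$
The cycle $[\cM^{1/r}]\virt$ is the \'etale pullback of $[\cM]\virt$, which is given by (L4) and Proposition \ref{fixed}. Apply Proposition \ref{field} and Lemma \ref{weights} to each term, and cancel $0_*$. With $\iota_\Gamma$ the natural map from $M_\Gamma^{1/r}$, we obtain
$$[\cP(\cM)]\virt=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\iota_{\Gamma*}\Bigl(\frac{\sC_\Gamma(t)}{-t}\cap[M_\Gamma^{1/r}]\virt\Bigr)$$
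in the localized Chow group of $\cM_{(r)}$. For $r=1$ only the graph with no $Y$-vertex occurs.

Now push forward to $M_{(r)}\times\Ao$. Pushforward from the fiber over $0$ is multiplication by $-t$. So the right side becomes $\sG(t)\times[\Ao]$. Since $A_*(M_{(r)})[t]$ has no $t$-torsion, $\sG(t)$ is the polynomial $G(t)$ of Corollary \ref{const}. This proves the theorem.
\end{proof}

For $r=1$, Serre duality gives $R\pi_*S=(R\pi_*\cL)^\vee[-1]$. Therefore $\sV_v=(-1)^{\chi(\cL)}=(-1)^{D+1-g}$ for the graph with one vertex, and we recover \eqref{source}.

\begin{proof}[Proof of Theorem \ref{oneterm}]
For an $X$-vertex $v$, let $\kappa_v$ be the cohomological degree of $\sV_v\prod_{e\ni v}\sE_e$, where $t$ has degree one. The class $\sW$ does not involve $t$. So no power of $t$ above $t^{\sum\kappa_v}$ occurs in $\sC_\Gamma(t)$, and graphs with $\sum\kappa_v<0$ do not contribute to $\sG(0)$.

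Let $k_e$ be the number of factors in the numerator of \eqref{edge}. Then $\sE_e$ has degree $k_e-\mu_e\le-1$. By \eqref{unstable}, an unstable vertex with a marking or with two edges has $\kappa_v<0$.

An unstable vertex with one edge and no marking has $\kappa_v=1+k_e-\mu_e$ and $a_e\equiv\mu_e$. If $\mu_e=1$, then $a_e=1$ and $\sE_e\sV_v=1$. If $\mu_e\ge2$, then $j=\mu_e-1$ is not congruent to $a_e+1$, because $r\ge3$. Hence $k_e\le\mu_e-2$ and $\kappa_v<0$.

Let $v$ be stable, of genus $g_v$, and put $D_v=\deg\cL|_{C_v}$. The congruence in Lemma \ref{weights} gives $k_e=1+(\mu_e-2-a_e-b_e)/r$. By Riemann--Roch,
$$\kappa_v=\frac{r-1}{r}\,(2g_v-2-D_v)+\sum_{e\ni v}\frac{r-2-a_e-(r-1)\mu_e}{r}.$$
Each term of the last sum is negative. Hence $\kappa_v<0$ if $D_v>2g_v-2$.

Suppose instead that $D_v\le2g_v-2$. As $L|_X$ is nef, either $g_v=1$ and $D_v=0$, or $g_v\ge2$. In the first case $v$ has an edge, since $D>0$, and again $\kappa_v<0$. In the second case $[\barM_v(X)]\virt$ is the flat pullback of the virtual cycle of the moduli without markings. That moduli has negative virtual dimension by \eqref{range}. So $[M_\Gamma]\virt=0$ by \eqref{product}.

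Thus, in a contributing graph, every $X$-vertex is the unmarked end of an edge of degree one. Such a graph has one $Y$-vertex, $D$ edges and $D!$ automorphisms. Its weight is $t\sW/(t+\delta)$, whose constant term is $\sW$. Finally, restricting a root to $C_Y$ has degree one: each edge carries one compatible root, with $r$ automorphisms and $r$ gluings.
\end{proof}

\begin{rema}
Outside the range of Theorem \ref{oneterm}, maps to $X$ do contribute. If $D=2g-2$ and all $a_i=0$, the graph with no $Y$-vertex contributes $(-r)^{1-g}$ times the pullback of $[M_X]\virt$.

For example, let $g=\ell=1$ and $\beta=0$. There are two graphs, neither with an edge. The class $\sW$ equals $1-r$ on the trivial root and $1$ on the others. So the pushforward of $[\cP_r]\virt$ to $M$ is the pushforward of
$$(r-1)\,[\barM_{1,1}(Y/X,0)]\virt+r\,[\barM_{1,1}(X,0)]\virt .$$
\end{rema}

\section{Appendix}

We extend Theorem \ref{main} to several fields. Let $r\ge2$, let $E=E_1\oplus\dots\oplus E_k$ be a sum of line bundles on $\cY$, and let
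$$W\in H^0(\cY,\Sym^rE^\vee\otimes L).$$
Assume that $W$ cuts out a smooth divisor in $\PP(E|_Y)$. Equivalently, the critical locus of $W$ over $Y$ is the zero section. Let $\cP_W=C(\pi_*(f^*E\otimes S))$ be the cone over $M^{1/r}$, with the cosection given by $dW$. By Serre duality, the cosection vanishes only when the field lies in the critical locus. The field is then zero away from the base points, and hence everywhere. So we obtain $[\cP_W]\virt\in A_*(M^{1/r})$.

Assume also that the bundles $L_i=L\otimes E_i^{-r}$ have sections $q_i$ whose divisors in $Y$ have simple normal crossings. By Bertini's theorem this holds if the $L_i|_Y$ are globally generated. On $\PP^n$ it just means $\deg L_i\ge0$.

The map $S\mapsto S\otimes f^*E_i$ identifies the stacks of roots for $L$ and for $L_i$. Choose a graph $\Gamma_i$ for each pair $(L_i,q_i)$. Let $M^{1/r}_{\mathbf\Gamma}$ be the fiber product of the $M^{1/r}_{\Gamma_i}$ over $\Mrig$. Let $[M^{1/r}_{\mathbf\Gamma}]\virt$ be $\prod n_{\Gamma_i}$ times the virtual cycle of its derived structure.

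\begin{theo}\label{several}
The sum
$$r^{k-1}\sum_{\Gamma_1,\dots,\Gamma_k}\xi_*\Bigl(\prod_{i=1}^k\frac{\sC_{\Gamma_i}(t_i)}{|\Aut\Gamma_i|}\cap[M^{1/r}_{\mathbf\Gamma}]\virt\Bigr)$$
is a polynomial in $t_1,\dots,t_k$, and its constant term is $[\cP_W]\virt$.
\end{theo}

\begin{proof}
The admissible $W$ form a Zariski open subset of a vector space, and this subset contains $\sum p_i^rq_i$. Join the two superpotentials by an open subset $U$ of a line. The degeneracy locus of the family is $M^{1/r}\times U$. Every class on it is pulled back from $M^{1/r}$, so by (L1) we may assume $W=\sum p_i^rq_i$.

Let $\cM_i$ be the degeneration for $(L_i,q_i)$, and let $\mathcal B$ be the fiber product of the $\cM_i^{1/r}$ over $\Mrig$. It is proper over $\Mrig\times\mathbb A^k$. It carries an action of $T^k$, and $k$ curves, each with its own $(\cL_i,q_i,S_i)$.

We check that $\mathcal B\to\fM\tw(\cA)^k$ is quasi-smooth. By the normal crossing hypothesis $Y\to\cA^k$ is smooth, so $M\tw\to\fM\tw(\cA^k)$ is quasi-smooth by Lemma \ref{qs}. By base change, $\mathcal B$ is quasi-smooth over the $k$-fold fiber product of $\fR$ over $\fM\tw$. Here $\fR$ maps to $\fM\tw$ by the twisting of $\bar C$ constructed in Lemma \ref{stab}. That fiber product is quasi-smooth over $\fR^k$, because $\fM\tw$ is smooth. The claim now follows from the proof of Proposition \ref{family}.

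Place the field $p_i$ on the $i$-th curve, and add the $k$ cosections. The proof of Proposition \ref{deg} shows that the degeneracy locus is $\mathcal B$. Over $\Gm^k\subset\mathbb A^k$, the fiber of $\mathcal B$ is the $k$-fold fiber product of $M^{1/r}$ over $\Mrig$. The diagonal map from $M^{1/r}$ to it is finite \'etale of degree $r^{k-1}$, and it pulls the moduli of fields back to $\cP_W$. As in Corollary \ref{const}, the equivariant localized cycle thus pushes forward to a polynomial with constant term $r^{1-k}[\cP_W]\virt$.

The $i$-th factor of $T^k$ acts only on $\cM_i^{1/r}$. So the fixed loci of $\mathcal B$ are the fiber products of the fixed loci of the factors, and their virtual normal bundles are the direct sums. The localization theorem (L4) holds for tori of any rank \cite{AKLPR}.

Apply the proof of Proposition \ref{field} to the disjoint union of the $k$ curves. The moving part is the sum of the $k$ moving parts of Lemma \ref{weights}. The fixed part gives Witten's class of the disjoint union of the curves $C_Y$. This is the product of their Witten classes, since the cone is a product and the cosection is a sum (the product property of \cite{CLL}). The last two paragraphs of the proof of Theorem \ref{main} now give the formula.
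\end{proof}

\end{document}
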